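\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\bV{{\mathbf V}}
\def\bk{{\mathbf k}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fP{{\mathfrak P}}
\def\cV{{\mathcal V}}
\def\Lot{\otimes^{\mathbf L}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\InjDim}{inj.dim}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
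\newtheorem{Ex}[Teo]{Example}
\newtheorem{Rem}[Teo]{Remark}
\newtheorem{Hyp}[Teo]{Hypothesis}

\begin{document}
\title{Finiteness properties of local cohomology for ramified regular rings: an Ax--Kochen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a regular local ring of residue characteristic $p>0$, with arbitrary ramification. Let $I$ be an ideal generated by polynomials of degree at most $d$ in $n$ regular parameters, over a coefficient ring of $R$. We show that if $p$ exceeds a constant depending only on $n$ and $d$, then every $H^i_I(R)$ has finitely many associated primes, uniformly bounded Bass numbers, and injective dimension at most the dimension of its support. All three conclusions can fail for small $p$. We prove the same result for regular algebras of finite type over discrete valuation rings. The main tool is a flattening theorem for $D$-modules over $\ZZ$. It shows that, for large $p$, local cohomology over a discrete valuation ring is pulled back from a $D$-module over a smooth $\ZZ$-algebra, where one can also differentiate with respect to the coefficients.
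\end{abstract}

\section{Introduction}

Let $R$ be a regular Noetherian ring and $I\subset R$ an ideal. Questions of Huneke \cite{Hu} and Lyubeznik \cite{Ly1} ask whether the local cohomology modules $H=H^i_I(R)$ share the following properties with finitely generated modules or with their duals.
\begin{itemize}
\item[(1)] $H$ has only finitely many associated primes;
\item[(2)] every Bass number of $H$ is finite;
\item[(3)] $\InjDim H\leq \dim\Supp H$.
\end{itemize}
All three hold for regular local rings containing a field \cite{HS,Ly1}. Properties (1) and (2) hold for unramified regular local rings of mixed characteristic \cite{Ly3}, and (1) is known for large classes of nonlocal unramified rings \cite{BBLSZ,Mu}. For an arbitrary regular local ring of mixed characteristic $p$, N\'u\~nez-Betancourt \cite{Nu} proved that only finitely many associated primes avoid $p$.

At the primes containing $p$ there are counterexamples. Property (3) fails even in the unramified case \cite{HNPW,DSZ}, and Ma \cite{Ma} recently constructed ramified regular local rings in which (1) and (2) fail. His ideals are generated by monomials in a regular system of parameters. They come from a triangulated surface with $2$-torsion in its homology, and the analogues for larger $p$ need larger triangulations. We show that such growth is unavoidable: for ideals of bounded complexity, counterexamples exist in only finitely many characteristics.

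By a \emph{coefficient ring} of a local ring $R$ we mean a complete discrete valuation ring $V$ of characteristic $0$, together with a local homomorphism $V\to\widehat R$ that is bijective on residue fields. One exists whenever the residue characteristic is positive, by Cohen's theorem.

\begin{Teo}\label{MainOne}
For all $n,d\in\NN$ there is a constant $C=C(n,d)$ with the following property. Let $R$ be a regular local ring of residue characteristic $p>C$, let $V$ be a coefficient ring, and let $x_1,\ldots,x_n$ be part of a regular system of parameters of $\widehat R$. Let $I\subset R$ be an ideal such that $I\widehat R$ is generated, up to radical, by polynomials in $V[x_1,\ldots,x_n]$ of degree at most $d$. Then, for every $i$,
\begin{itemize}
\item[\rm(1)] $H^i_I(R)$ has finitely many associated primes;
\item[\rm(2)] every Bass number of $H^i_I(R)$ is at most $C$;
\item[\rm(3)] $\InjDim H^i_I(R)\leq\dim\Supp H^i_I(R)$.
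\end{itemize}
\end{Teo}

The constant depends neither on the ring nor on the coefficients of the polynomials. In particular, nothing is assumed about the dimension of $R$, its residue field, or the power series that expresses $p$ in terms of the parameters. There is also a global version.

\begin{Teo}\label{MainTwo}
For all $n,d\in\NN$ there is a constant $C=C(n,d)$ with the following property. Let $V$ be a discrete valuation ring of residue characteristic $p>C$, and let $\fa\subset J\subset V[x_1,\ldots,x_n]$ be ideals generated by polynomials of degree at most $d$. Let $R$ be a localization of $V[x_1,\ldots,x_n]/\fa$ that is regular. Then every $H^i_J(R)$ has at most $C$ associated primes, has Bass numbers at most $C$, and satisfies $\InjDim H^i_J(R)\leq\dim\Supp H^i_J(R)$.
\end{Teo}

These statements have the shape of the Ax--Kochen theorem \cite{AK}. Asymptotic results of this kind, proved with ultraproducts, were brought to commutative algebra in mixed characteristic by Schoutens \cite{Sc}. The closest results on local cohomology concern a \emph{fixed} ideal in a smooth $\ZZ$-algebra. Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{BBLSZ} showed that its local cohomology has $p$-torsion for only finitely many $p$. Hern\'andez, N\'u\~nez-Betancourt, P\'erez and Witt \cite{HNPW} studied injective dimensions and Lyubeznik numbers at almost all $p$. We use the argument of \cite{BBLSZ} in Proposition \ref{Pullback}.

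Two difficulties are absent for a fixed ideal in a smooth algebra. First, the coefficients vary and may be highly divisible by the uniformizer, so they do not stay in an open set of the parameter space on which local cohomology is flat. We deal with this by a flattening theorem in the spirit of Raynaud and Gruson \cite{RG}. Second, a ramified ring is cut out by a power series of unbounded complexity. We deal with this by applying Kashiwara's lemma to a universal hypersurface.

Section $2$ introduces the $D$-modules that we use and derives (1), (2) and (3) from a Tor-independence condition. Section $3$ contains the flattening theorem. In Section $4$ we prove Theorems \ref{MainOne} and \ref{MainTwo}, and give an application to Lyubeznik numbers.

\section{Rooted $D$-modules}

Smooth and \'etale algebras are understood to be finitely presented. In this section $B$ and $B'$ are smooth $\ZZ$-algebras, and $D_B$ is the ring of all $\ZZ$-linear differential operators on $B$. When a prime number $p$ is fixed, we write $\overline M=M/pM$, and $F^*$ denotes pullback by the Frobenius of $\overline B$, which is exact. To \emph{invert an integer} is to tensor all rings and modules with $\ZZ[1/N]$ for some $N\geq1$. We need the following standard facts.

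\begin{itemize}
\item[(D1)] Let $M$ be a left $D_B$-module. If two ring maps $\phi,\psi:B\to E$ agree modulo a nilpotent ideal, there is an $E$-linear isomorphism $M\otimes_{B,\phi}E\cong M\otimes_{B,\psi}E$, natural in $M$. These isomorphisms encode the $D_B$-structure, and they make $M\otimes_BB'$ a $D_{B'}$-module for every map $B\to B'$ \cite[\S2]{BO}. The same holds for smooth $\FF_p$-algebras, and $D_B/pD_B=D_{\overline B}$ \cite[Lemma 2.1]{BBLSZ}.
\item[(D2)] Since $D_B$ is flat over $B$, free $D_B$-resolutions make every $\Tor^B_a(M,B')$ a $D_{B'}$-module. Over $\QQ$, holonomicity is preserved by these functors, by localization at an element, and by subquotients and extensions. A holonomic module has finite rank at the generic points \cite{Bo}.
\end{itemize}

Let $M$ be a $D_{\overline B}$-module with a $D_{\overline B}$-linear isomorphism $\vartheta:M\to F^*M$. Operators of order less than $p^e$ act on $F^{e*}M=\overline B\otimes_{F^e}M$ through the first factor. Hence the given $D$-structure is the one attached in \cite{Ly2} to the $F$-module $(M,\vartheta)$. A \emph{root} of $M$ is a finitely generated $\overline B$-module $M_0$ with linear maps $u:M_0\to M$ and $\theta:M_0\to F^*M_0$, such that $\vartheta u=F^*(u)\theta$ and the induced map $\varinjlim_eF^{e*}M_0\to M$ is bijective. We do not require $\theta$ to be injective.

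\begin{Teo}[{\cite[Corollary 4.4]{ABL}}]\label{ABL}
If $(M_0,u,\theta)$ is a root of $M$, then $u(M_0)$ generates $M$ as a $D_{\overline B}$-module.
\end{Teo}

\begin{Def}
A \emph{rooted $B$-module} consists of
\begin{itemize}
\item[(a)] a $\ZZ$-torsion-free $D_B$-module $M$ such that $M\otimes\QQ$ is holonomic;
\item[(b)] a $\ZZ$-torsion-free finitely generated $B$-module $M_0$ and a $B$-linear map $u:M_0\to M$;
\item[(c)] for every prime $p$, a $D_{\overline B}$-linear isomorphism $\vartheta_p:\overline M\to F^*\overline M$ and a map $\theta_p$ such that $(\overline M_0,\overline u,\theta_p)$ is a root of $\overline M$.
\end{itemize}
A morphism is a pair, formed by a $D_B$-linear map $M\to M'$ and a $B$-linear map $M_0\to M'_0$, that commutes with these data.
\end{Def}

\begin{Ex}\label{Cech}
The ring $B$ is rooted, with $M_0=B$. If $M$ is rooted and $f\in B$, then $M_f$ is rooted by $(M_0,u/f,f^{p-1}\theta_p)$. The map $M\to M_f$, paired with multiplication by $f$ on $M_0$, is a morphism. Thus every \v Cech complex of $M$ is a complex of rooted modules.
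\end{Ex}

\begin{Prop}\label{Pullback}
Let $K$ be a bounded complex of rooted $B$-modules and let $B\to B'$ be a ring map. After inverting an integer, the modules $H_a(K\Lot_BB')$ are rooted over $B'$, functorially in $K$. In particular, kernels, cokernels and images of morphisms of rooted modules are rooted after inverting an integer.
\end{Prop}
\begin{proof}
Let $K_0$ be the complex formed by the modules $M_0$. Put $K'=K\Lot_BB'$ and $K'_0=K_0\Lot_BB'$. Both have bounded homology, because $B$ has finite global dimension. The modules $H_a(K')\otimes\QQ$ are holonomic by (D2). The modules $H_a(K_0')$ are finitely generated, so we may invert an integer to make them $\ZZ$-torsion-free.

Fix $p$. As the terms of $K$ have no $p$-torsion, $\overline K{}':=K'\Lot_\ZZ\FF_p$ equals $\overline K\Lot_{\overline B}\overline B{}'$. The same holds for $K_0$, and $H_a(\overline K{}'_0)=H_a(K'_0)/pH_a(K_0')$. The functor $F^*$ is exact and commutes with inverse images, and $\Tor$ commutes with direct limits. Therefore $\vartheta_p$ induces a $D$-linear isomorphism $H_a(\overline K{}')\cong F^*H_a(\overline K{}')$, and $H_a(\overline K{}'_0)$ is a root of this module.

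The image of $H_a(K')\to H_a(\overline K{}')$ is a $D$-submodule that contains the image of the root. By Theorem \ref{ABL}, the map is surjective for every $a$. The long exact sequence now shows that $p$ is injective on $H_a(K')$ and that $H_a(K')/pH_a(K')=H_a(\overline K{}')$.
\end{proof}

The next lemma is an integral form of the generic freeness theorem of Cid-Ruiz and Smirnov \cite{CS}, with flatness in place of freeness.

\begin{Lemma}\label{Generic}
Let $\Lambda$ be a domain smooth over $\ZZ$, let $B$ be smooth over $\Lambda$, and let $M$ be a rooted $B$-module. Then $M_b$ is flat over $\Lambda$ for some $0\neq b\in\Lambda$.
\end{Lemma}
\begin{proof}
Apply generic freeness to $M_0$ and to the graded module of a good filtration of $M\otimes\QQ$. After inverting some $b$, both $M_0$ and $M\otimes\QQ$ are flat over $\Lambda$.

Modulo $p$, the functor $F^*$ is base change along the Frobenius of $\overline\Lambda$, followed by pullback along the relative Frobenius of $\overline B$ over $\overline\Lambda$, which is flat. So it preserves flatness over $\overline\Lambda$. Hence $\overline M=\varinjlim F^{e*}\overline M_0$ is flat over $\overline\Lambda$. Since $M$ is $\ZZ$-torsion-free, we obtain $\Tor^\Lambda_{>0}(M,\kappa(\fp))=0$ for every prime $\fp\subset\Lambda$.

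This implies flatness. Otherwise choose $\fp$ maximal with $\Tor^\Lambda_{>0}(M,\Lambda/\fp)\neq0$. By maximality, $\Tor^\Lambda_{>0}(M,-)$ vanishes on the cokernel of $\Lambda/\fp\to\kappa(\fp)$. It then vanishes on $\Lambda/\fp$, a contradiction.
\end{proof}

\begin{Def}
A module $M$ over a Noetherian ring $A$ is \emph{stratified} if $\Spec A$ is a finite union of sets $\cV(\fq)\setminus\cV(b)$, with $\fq$ prime, each having the following property: all the functors $\Tor^A_a(M,-)$ are exact on the category of $\fq$-power torsion $A_b$-modules. We call these sets \emph{strata}; they need not be disjoint.
\end{Def}

\begin{Prop}\label{Strat}
Let $A$ be smooth over $\ZZ$, let $B$ be \'etale over $A[x_1,\ldots,x_n]$ with $n\geq0$, and let $M$ be a rooted $B$-module. After inverting an integer, $M$ is stratified as an $A$-module. If $B=A$, there is moreover a constant $c$ such that $\dim_L\Tor^A_a(M,L)\leq c$ for all $a$ and every map from $A$ to a field $L$.
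\end{Prop}
\begin{proof}
Let $\fq\subset A$ be a prime with $\fq\cap\ZZ=0$. Choose $b\notin\fq$ so that $\Lambda=(A/\fq)_b$ is smooth over $\ZZ$. By Proposition \ref{Pullback} and Lemma \ref{Generic}, we may choose $b$ so that, in addition, all the modules
$$W_a=\Tor^A_a(M,\Lambda)=\Tor^B_a(M,B\otimes_A\Lambda)$$
are flat over $\Lambda$.

Let $\Lambda_r=(A/\fq^r)_b$. By smoothness, $\Lambda_r\to\Lambda$ has a ring section $\sigma$. The canonical map $A\to\Lambda_r$ agrees modulo a nilpotent ideal with the composite $A\to\Lambda\xrightarrow{\sigma}\Lambda_r$. Differential operators on $A$ extend to $A[x]$ coefficientwise, and then uniquely to $B$, so $M$ is a $D_A$-module. Applying (D1) to a free $D_A$-resolution of $M$ gives
$$M\Lot_A\Lambda_r\cong(M\Lot_A\Lambda)\Lot_{\Lambda,\sigma}\Lambda_r.$$
Since the $W_a$ are flat, $\Tor^A_a(M,E)\cong W_a\otimes_{\Lambda,\sigma}E$, naturally in the $\Lambda_r$-module $E$. This is an exact functor of $E$. Taking direct limits, we see that $\cV(\fq)\setminus\cV(b)$ has the property required of a stratum.

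By Noetherian induction, finitely many such sets cover $\Spec(A\otimes\QQ)$. Their complement in $\Spec A$ is constructible and misses the generic fiber, so it disappears after inverting an integer.

If $B=A$, each $W_a$ has finite rank by (D2). The dimension of a fiber of a flat module over a domain is at most its rank. This gives the constant $c$.
\end{proof}

\begin{Prop}\label{Finite}
Let $M$ be a rooted $B$-module. After inverting an integer, there are primes $\fq_1,\ldots,\fq_s\subset B$ and a constant $c$ with the following property. Let $R$ be a regular Noetherian $B$-algebra such that $\Tor^B_a(M,R)=0$ for all $a\neq a_0$, and put $X=\Tor^B_{a_0}(M,R)$. Then
\begin{itemize}
\item[\rm(1)] every associated prime of $X$ is a minimal prime of some $\fq_\alpha R$;
\item[\rm(2)] every Bass number of $X$ is at most $c$;
\item[\rm(3)] $\InjDim X\leq\dim\Supp X$.
\end{itemize}
\end{Prop}
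\begin{proof}
Take the strata and the constant from Proposition \ref{Strat} with $A=B$. The hypothesis gives $\Tor^R_a(X,-)=\Tor^B_{a+a_0}(M,-)$ on $R$-modules.

Let $P\subset R$ be a prime of height $h$, lying over the stratum $\cV(\fq)\setminus\cV(b)$, and let $E=H^h_P(R_P)$. The Koszul and \v Cech complexes on a regular system of parameters of $R_P$ give
\begin{equation}\label{Koszul}
\Ext^a_{R_P}(\kappa(P),X_P)\cong\Tor^R_{h-a}(X,\kappa(P)),\qquad H^a_P(X_P)\cong\Tor^R_{h-a}(X,E).
\end{equation}
The first formula proves (2).

The inclusion $\kappa(P)\subset E$ is a map of $\fq$-power torsion $B_b$-modules. So it induces an injection $\Ext^a_{R_P}(\kappa(P),X_P)\to H^a_P(X_P)$. The target vanishes for $a>\dim\Supp X$, which proves (3).

Finally, suppose that $P$ is associated to $X$, so that $\Tor_h^R(X,\kappa(P))\neq0$. Let $P'\subset P$ be a minimal prime of $\fq R$. The functor $\Tor^R_h(X,-)$ is exact on $(R/P')_P$-modules. From the maps $\kappa(P)\twoheadleftarrow(R/P')_P\hookrightarrow\kappa(P')$ we obtain $\Tor^R_h(X,\kappa(P'))\neq0$. Since $R_{P'}$ is regular, $P'$ has height at least $h$. Hence $P=P'$, which proves (1).
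\end{proof}

We verify the hypothesis of Proposition \ref{Finite} with the following form of Kashiwara's lemma. The elements $g_i$ need not come from $B$.

\begin{Prop}\label{Kashiwara}
Let $\fb\subset B$ be an ideal. After inverting an integer, the following holds. Let $(T,\fm,L)$ be a regular local $B$-algebra, and let $g_1,\ldots,g_t\in\fb T$ be part of a regular system of parameters. Let $N$ be a $\fb$-power torsion $D_B$-module with $\Tor^B_{>0}(N,T)=0$. Then
$$\Tor^B_a(N,T/(g_1,\ldots,g_t))=0\quad\hbox{for all }a\neq t.$$
\end{Prop}
\begin{proof}
By generic smoothness and Noetherian induction, we may invert an integer so that every prime $\fp\supset\fb$ contains a prime $\fn\supset\fb$ with $B/\fn$ smooth over $\ZZ$ at $\fp$. If $\fb T=T$, then $N\otimes_BT=0$ and there is nothing to prove. Otherwise let $\fp$ be the contraction of $\fm$, and choose such an $\fn$.

Let $\fb=(b_1,\ldots,b_r)$ and write $g_i=\sum_l\eta_{il}b_l$ with $\eta_{il}\in T$. The map $\fn\otimes_BL\to\fm/\fm^2$ sends $\sum_lb_l\otimes\eta_{il}$ to the class of $g_i$. So these $t$ tensors are linearly independent. The map $\fn\otimes_BL\to\Omega_{B/\ZZ}\otimes_BL$ is injective, because $B/\fn$ is smooth at $\fp$. Hence the forms $\sum_l\eta_{il}\,db_l$ are independent in $\Omega_{B/\ZZ}\otimes_BL$.

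Introduce variables $y_{il}$, put $G_i=\sum_ly_{il}b_l$, and map $B[y]\to T$ by $y_{il}\mapsto\eta_{il}$. The forms $dG_1,\ldots,dG_t$ are independent in $\Omega_{B[y]/\ZZ}\otimes L$. Therefore $B[y]\to T$ factors through a localization $B'$ that is \'etale over a polynomial ring $\ZZ[G_1,\ldots,G_t,\ldots,G_m]$.

Every element of the $D_{B'}$-module $N'=N\otimes_BB'$ is killed by a power of each of $G_1,\ldots,G_t$. Let $\partial_i^{[s]}$ be the divided powers of $\partial/\partial G_i$. They commute with $G_l$ for $l\neq i$, and
$$\partial_i^{[s]}G_i^s=1+G_i\sum_{e=1}^s\binom se G_i^{e-1}\partial_i^{[e]}.$$
Apply this operator to an element killed by $G_i^s$ and by $G_1,\ldots,G_{i-1}$. It shows that, for $i\leq t$, multiplication by $G_i$ is surjective on the common kernel of $G_1,\ldots,G_{i-1}$ in $N'$. Thus the Koszul complex $K_\bullet(G_1,\ldots,G_t;N')$ has homology only in degree $t$. Consequently
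$$K_\bullet(G_1,\ldots,G_t;N')\Lot_{B'}T\simeq K_\bullet(g_1,\ldots,g_t;N\otimes_BT)\simeq N\Lot_BT/(g_1,\ldots,g_t)$$
has no homology in degrees less than $t$. The complex in the middle is zero in degrees greater than $t$.
\end{proof}

\section{Flattening along a valuation}

\begin{Hyp}\label{H}
We fix discrete valuation rings $(V_j,\pi_j,k_j)$, $j\in\NN$, whose residue characteristics are positive and tend to infinity. We also fix a nonprincipal ultrafilter on $\NN$. \emph{Almost all $j$} means all $j$ in some member of the ultrafilter. The ultraproducts of the $V_j$ and of the $k_j$ are denoted by $\bV$ and $\bk$.
\end{Hyp}

The ring $\bV$ is a valuation ring containing $\QQ$. Its maximal ideal is generated by $\pi=(\pi_j)$, and its residue field is $\bk$.

A \emph{chart} is a subring $A\subset\bV$ that is smooth over $\ZZ$. Every finite subset of $\bV$ lies in a chart. To see this, resolve the singularities of the $\QQ$-algebra generated by the subset \cite{Hi}, take an affine neighborhood of the center of the valuation, and spread it out over some $\ZZ[1/N]$. Thus $\bV$ is the directed union of its charts. To \emph{enlarge $A$} is to replace it by a larger chart $A'$, and to tensor all algebras and modules with $A'$. Inverting an integer is a special case.

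The inclusion of a chart lifts to maps $A\to V_j$, and any two such lifts agree for almost all $j$. A nonzero element of $A$ has nonzero image in $V_j$ for almost all $j$. For an $A$-algebra $B$ we put $B_j=B\otimes_AV_j$. A finitely presented $\bV$-algebra $G$ descends to a chart, so it also defines algebras $G_j$. If $G$ is flat over $\bV$, then almost all $G_j$ are flat over $V_j$ \cite[11.2.6]{EGA}. A constructible property of fibers \cite[\S9]{EGA} that holds for the generic (resp.\ closed) fiber of $G$ holds for the generic (resp.\ closed) fiber of almost all $G_j$.

\begin{Def}
A module $Q$ over a chart $A$ is \emph{transversal} if there is $0\neq\tau\in A$ such that $\Tor^A_{>0}(Q,E)=0$ for every $A$-module $E$ on which $\tau$ is injective.
\end{Def}

\begin{Rem}\label{Trans}
The following are immediate from the definition.
\begin{itemize}
\item[(a)] Transversality is preserved by extensions and by kernels of surjections. For a fixed $\tau$, it is preserved by direct limits.
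\item[(b)] A flat module over $A/\tau^sA$ is transversal, with the element $\tau$.
\item[(c)] If $Q$ is transversal and $A'\supset A$ is a chart, then $Q\Lot_AA'=Q\otimes_AA'$, and this module is transversal over $A'$.
\item[(d)] If $Q$ is transversal, then $\Tor^A_{>0}(Q,V_j)=0$ for almost all $j$. If moreover $Q$ is a module over a flat $A$-algebra $B$, then for these $j$ we have $\Tor^B_{>0}(Q,T)=0$ for every flat $B_j$-algebra $T$.
\end{itemize}
\end{Rem}

\begin{Prop}\label{Flatten}
A stratified module $Q$ over a chart $A$ becomes transversal after enlarging $A$.
\end{Prop}
\begin{proof}
A stratum containing the generic point has the form $\Spec A\setminus\cV(\tau_0)$, and $Q_{\tau_0}$ is flat. Suppose that $0\neq\tau_{i-1}\in A$ has been chosen and is not a unit of $\bV$. The ideal $\fP_i=\sqrt{\tau_{i-1}\bV}$ is prime, and its contraction to $A$ lies in some stratum $\cV(\fq_i)\setminus\cV(\tau_i)$. Thus $\fq_i\subset\fP_i$ and $\tau_i\notin\fP_i$; in particular, $\tau_i$ divides $\tau_{i-1}$ in $\bV$. Since $\tau_i\in\fP_l$ for all $l>i$, no stratum is used twice. The process therefore ends with a unit $\tau_r$.

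Choose a chart $A'\supset A$ in which $\tau_r$ is a unit, $\tau_i$ divides $\tau_{i-1}$, and $\fq_i\subset\sqrt{\tau_{i-1}A'}$ for all $i\geq1$. Put $A_i=A'[1/\tau_i]$, so that
$$A'=A_r\subset\cdots\subset A_1\subset A_0.$$
We show by induction on $i$ that $Q\otimes_AA_i$ is a transversal $A'$-module. For $i=0$ it is flat.

Let $i\geq1$, and put
$$E_i=A_{i-1}/A_i=\varinjlim_s\Lambda_s,\qquad \Lambda_s=A_i/\tau_{i-1}^sA_i.$$
Every $\Lambda_s$-module is a $\fq_i$-power torsion $A_{\tau_i}$-module. So $\Tor^A_a(Q,-)$ is exact on $\Lambda_s$-modules. It also commutes with direct sums, so it is given by tensoring with $\Tor^A_a(Q,\Lambda_s)$, and this module is flat over $\Lambda_s$. There are two consequences. First, every $\Tor^A_a(Q,E_i)$ is transversal over $A'$, by Remark \ref{Trans}(a) and (b). Second, since $A'$ is normal, the associated primes of $\Tor^A_a(Q,E_i)$ over $A'$ are height one primes containing $\tau_{i-1}$.

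If $P$ is such a prime, then $(A_{i-1})_P$ is the fraction field of $A'$, which is flat over $A$. Hence $\Tor^A_1(Q,A_{i-1})_P=0$. It follows that the image of
$$\Tor^A_1(Q,A_{i-1})\to\Tor^A_1(Q,E_i)$$
has no associated primes, so it is zero. We obtain an exact sequence
$$0\to\Tor^A_1(Q,E_i)\to Q\otimes_AA_i\to Q\otimes_AA_{i-1}\to Q\otimes_AE_i\to0.$$
All terms other than the second are transversal. By Remark \ref{Trans}(a), so is the second.
\end{proof}

\begin{Teo}\label{BaseChange}
Let $A$ be a chart, let $B$ be \'etale over $A[x_1,\ldots,x_n]$, and let $K$ be a bounded complex of rooted $B$-modules that are transversal over $A$. After enlarging $A$, the kernels, images and cokernels of the differentials of $K$, and its cohomology modules, are rooted and transversal. Their formation then commutes with further enlargement of $A$, and with $-\otimes_AV_j$ for almost all $j$.
\end{Teo}
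\begin{proof}
Let $Q^i=\Coker(d^{i-1}:K^{i-1}\to K^i)$. By Propositions \ref{Pullback} and \ref{Strat}, the $Q^i$ are stratified over $A$ after inverting an integer. Cokernels commute with base change, so by Proposition \ref{Flatten} we may enlarge $A$ until all the $Q^i$ are transversal. The terms of $K$ remain rooted and transversal, by Remark \ref{Trans}(c) and Proposition \ref{Pullback}.

The modules $\Img d^{i-1}$, $\Ker d^i$ and $H^i(K)$ are the kernels of the surjections $K^i\to Q^i$, $K^i\to\Img d^i$ and $Q^i\to\Img d^i$. So they are transversal. By Remark \ref{Trans}(c) and (d), the corresponding short exact sequences remain exact after the indicated base changes. All these modules are rooted after inverting one more integer.
\end{proof}

The rest of this section is needed only for Theorem \ref{MainOne}. Its purpose is to control analytic branches.

\begin{Lemma}\label{Coherent}
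Let $B$ be a smooth algebra over a chart $A$. A finitely generated $B$-module $Q$ becomes transversal after enlarging $A$.
\end{Lemma}
\begin{proof}
Choose a surjection $B^r\to Q$, and let $Z$ be the kernel of $B^r\otimes_A\bV\to Q\otimes_A\bV$. It is finitely generated over $B\otimes_A\bV$ and flat over $\bV$, hence finitely presented \cite[Tag 053E]{St}. After enlarging $A$, we therefore have an exact sequence $Z_0\to B^r\to Q\to0$ with $Z_0$ flat over $A$ and $Z_0\otimes_A\bV=Z$. By flatness $Z_0\subset Z$, so the first map is injective.

Choose $\tau\neq0$ with $Q_\tau$ flat over $A$. If $\tau$ is injective on $E$, then $\Tor_1^A(Q,E)$ is a $\tau$-power torsion submodule of $Z_0\otimes_AE$, so it is zero. The higher $\Tor$ modules vanish because $Z_0$ and $B^r$ are flat.
\end{proof}

We use the reduced fiber theorem in the following form.

\begin{Teo}[{\cite[Theorem $2.1'$]{BLR}, \cite[\S3.5]{Te}}]\label{RFT}
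Let $W$ be a valuation ring with algebraically closed fraction field $L$. Let $G_0$ be a flat finitely generated $W$-algebra such that $G_0\otimes_WL$ is reduced. Then there is a module-finite extension $G_0\subset G\subset G_0\otimes_WL$ such that the closed fiber of $G$ is reduced.
\end{Teo}

\begin{Prop}\label{Branches}
Suppose that the $V_j$ are complete, and put $S_j=V_j[[x_1,\ldots,x_n]]$. Let $A$ be a chart and let $\fq_1,\ldots,\fq_s$ be ideals of $A[x]=A[x_1,\ldots,x_n]$. After enlarging $A$, there are an \'etale $A[x]$-algebra $B$, finitely many ideals $\fb_\lambda\subset B$, and flat $V_j[x]$-algebra maps $B_j\to S_j$, with the following property. For almost all $j$, the intersection of any set of primes of $S_j$, each minimal over some $\fq_\alpha S_j$, is one of the ideals $\fb_\lambda S_j$.
\end{Prop}
\begin{proof}
We proceed in three steps.

\emph{A normal cover.} For $\fq=\fq_\alpha$, we construct a module-finite, finitely presented algebra $G$ over $\bV[x]/\fq\bV[x]$ such that, for almost all $j$, the ring $G_j$ is normal and $\Spec G_j\to\cV(\fq V_j[x])$ is surjective. We take $G=G'\times G''$, where the two factors cover the generic and the closed fiber.

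Let $G''$ be the normalization of the reduced ring of $\bk[x]/\fq\bk[x]$. It is geometrically normal, since $\bk$ has characteristic $0$. For almost all $j$, the ring $G''_j$ is then a normal $k_j$-algebra that covers the closed fiber of $\cV(\fq V_j[x])$.

A finite extension of the fraction field of $\bV$ is an ultraproduct of extensions, of the same degree, of the fraction fields of the $V_j$. Their valuation rings $V'_j$ are free of that rank over $V_j$. So the ultraproduct $\bV'$ of the $V'_j$ is a valuation ring that is finite and free over $\bV$. The union $W$ of all such $\bV'$ is a valuation ring whose fraction field $L$ is algebraically closed.

In the normalization of the reduced ring of $L[x]/\fq L[x]$, choose a module-finite $W[x]$-subalgebra $G_0$ that spans it over $L$. Apply Theorem \ref{RFT} to $G_0$. The resulting algebra is flat over $W$, hence finitely presented, and it descends to some $\bV'$. We obtain a module-finite, finitely presented algebra $G'$ over $\bV'[x]/\fq\bV'[x]$. It is flat over $\bV'$, its generic fiber is geometrically normal and covers that of $\cV(\fq)$, and its closed fiber is geometrically reduced. These properties pass to $G'_j$ over $V'_j$ for almost all $j$. A flat algebra of finite type over a discrete valuation ring is normal if its generic fiber is normal and its closed fiber is reduced. So $G'_j$ is normal, as required.

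\emph{Separating the branches.} Let $G$ now be the product of these algebras over all $\alpha$. Over the henselization of $\bV[x]$ at $(\pi,x)$, each of its factors splits into finitely many local rings. This splitting is defined over an \'etale neighborhood. Thus, after enlarging $A$, we may assume that $G$ is defined over $A[x]$, and that there is an \'etale $A[x]$-algebra $B$ with a map $B\to\bk$ lying over $(\pi,x)$, such that
$$G\otimes_{A[x]}B=\prod_lG^{(l)}$$
compatibly with the product over $\alpha$, with every $G^{(l)}\otimes_B\bk$ local.

For almost all $j$, we obtain a point $B_j\to k_j$ over $(\pi_j,x)$. The completion of $B_j$ at this point is $S_j$. The ring $G^{(l)}\otimes_B\bk$ is the ultraproduct of the rings $G^{(l)}\otimes_Bk_j$, so almost all of these are local. Then $G^{(l)}\otimes_BS_j$ is the completion of a normal excellent local ring, hence a domain. Let $P_{l,j}$ be the prime ideal $\Ker(S_j\to G^{(l)}\otimes_BS_j)$. Each $\cV(\fq_\alpha S_j)$ is a union of some of the sets $\cV(P_{l,j})$. So the minimal primes of $\fq_\alpha S_j$ are among the $P_{l,j}$.

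\emph{The ideals.} For a set $\lambda$ of indices, consider the map $B\to\prod_{l\in\lambda}G^{(l)}$. By Lemma \ref{Coherent}, we may enlarge $A$ so that the cokernels of all these maps are transversal. Let $\fb_\lambda$ be the kernel. For almost all $j$, the map $B/\fb_\lambda\to\prod_{l\in\lambda}G^{(l)}$ remains injective after tensoring with $V_j$, and then after the flat base change $B_j\to S_j$. Hence $\fb_\lambda S_j=\bigcap_{l\in\lambda}P_{l,j}$.
\end{proof}

\section{Local cohomology}

The proofs in this section argue by contradiction and begin in the same way. If no constant works, we choose for each $j$ a counterexample to the statement with $C=j$. The valuation rings $V_j$ of these counterexamples satisfy Hypothesis \ref{H}. It then suffices to prove the conclusions for almost all $j$, with bounds independent of $j$.

Suppose that the ideals $J_j\subset V_j[x]=V_j[x_1,\ldots,x_n]$ are generated in degree at most $d$. Since $V_j$ is a principal ideal domain, $\binom{n+d}{n}$ such generators suffice. Their coefficients define finitely many elements of $\bV$, which lie in a chart $A$. We thus obtain an ideal $J\subset A[x]$ with $JV_j[x]=J_j$ for almost all $j$.

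The \v Cech complex on generators of $J$ consists of rooted modules that are flat over $A$. By Theorem \ref{BaseChange} we may enlarge $A$ so that, for all $i$ and almost all $j$,
\begin{equation}\label{Model}
M^i:=H^i_J(A[x])\ \hbox{ is rooted and transversal, and }\ H^i_{J_j}(V_j[x])=M^i\otimes_AV_j.
\end{equation}
Only finitely many $M^i$ are nonzero.

\begin{proof}[Proof of Theorem \ref{MainTwo}]
Let $(V_j,\fa_j,J_j,R_j)$ be counterexamples. As above, we obtain ideals $\fa\subset J$ of $B=A[x]$ that specialize to $\fa_j\subset J_j$, and modules $M^i$ satisfying (\ref{Model}). We invert an integer so that Proposition \ref{Kashiwara} applies to $\fa$ and Proposition \ref{Finite} applies to every $M^i$.

The regular ring $R_j$ is a finite product of domains. Let $R$ be one of them, and let $t$ be the height of the corresponding minimal prime of $\fa_j$. Every local ring of $R$ has the form $T/(g_1,\ldots,g_t)$, where $T$ is a local ring of $V_j[x]$ and $g_1,\ldots,g_t\in\fa T$ are part of a regular system of parameters. The modules $M^i$ are $\fa$-power torsion. By Remark \ref{Trans}(d) and Proposition \ref{Kashiwara}, for almost all $j$ we have $\Tor^B_a(M^i,R)=0$ for $a\neq t$. The spectral sequence $\Tor^B_a(M^i,R)\Rightarrow H^{i-a}_J(R)$ then gives
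$$H^i_J(R)\cong\Tor^B_t(M^{i+t},R).$$

Proposition \ref{Finite} now gives the bounds on the Bass numbers and on the injective dimension. It also shows that the associated primes of $H^i_J(R_j)$ come from minimal primes of the ideals $(\fq_\alpha+\fa)V_j[x]$, for finitely many fixed ideals $\fq_\alpha\subset B$. The number of these primes is bounded independently of $j$, by B\'ezout's theorem on the generic and closed fibers.
\end{proof}

\begin{Teo}\label{Hyper}
For all $n,d\in\NN$ there is a constant $C$ with the following property. Let $V$ be a complete discrete valuation ring of residue characteristic $p>C$, and let $J\subset V[x_1,\ldots,x_n]$ be generated by polynomials of degree at most $d$. Let $T=V[[x_1,\ldots,x_m]]$ with $m\geq n$, and let $g\in\fm_T\setminus\fm_T^2$. Then, for every $i$,
\begin{itemize}
\item[\rm(a)] multiplication by $g$ is surjective on the $g$-power torsion submodule of $H^i_J(T)$;
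\item[\rm(b)] over $R=T/gT$, the module $H^i_J(R)$ has finitely many associated primes, has Bass numbers at most $C$, and satisfies $\InjDim H^i_J(R)\leq\dim\Supp H^i_J(R)$.
\end{itemize}
\end{Teo}
\begin{proof}
Let $(V_j,J_j,T_j,g_j)$ be counterexamples, and put $R_j=T_j/g_jT_j$. Choose $A$ and $M^i$ as in (\ref{Model}). Fix $i$, and write $H_j=H^i_{J_j}(T_j)$. All assertions below are made for almost all $j$.

The ring $T_j$ is flat over $V_j[x_1,\ldots,x_n]$, so $H_j=M^i\Lot_{A[x]}T_j$. By Proposition \ref{Finite}, the associated primes of $H_j$ are minimal primes of the ideals $\fq_\alpha T_j$, for finitely many fixed ideals $\fq_\alpha\subset A[x]$. Apply Proposition \ref{Branches} to the $\fq_\alpha$, obtaining $B$ and the ideals $\fb_\lambda$.

Extension of ideals from $S_j$ to the power series ring $T_j$ preserves primes, minimal primes and finite intersections. Hence the intersection of those associated primes of $H_j$ that contain $g_j$ has the form $\fb_\lambda T_j$; an empty intersection is the unit ideal. There are finitely many $\lambda$, so a single ideal $\fb=\fb_\lambda$ works for almost all $j$. By construction,
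\begin{equation}\label{Gamma}
g_j\in\fb T_j\qquad\hbox{and}\qquad H^0_{\fb}(H_j)=H^0_{g_j}(H_j).
\end{equation}

The $B$-module $M=M^i\otimes_{A[x]}B$ is transversal, and it is rooted after inverting an integer. Let $\fb=(b_1,\ldots,b_r)$, and apply Theorem \ref{BaseChange} to the map $M\to\bigoplus_lM_{b_l}$. After enlarging $A$, its kernel $N$ and its image $N'$ are rooted and transversal, and their formation commutes with $-\otimes_AV_j$. Since $T_j$ is flat over $B_j$, Remark \ref{Trans}(d) and (\ref{Gamma}) give
$$N\Lot_BT_j=H^0_{g_j}(H_j),\qquad N'\Lot_BT_j=H_j/H^0_{g_j}(H_j).$$

Proposition \ref{Kashiwara} with $t=1$ shows that $\Tor^B_a(N,R_j)=0$ for $a\neq1$. In particular, $g_j$ is surjective on $H^0_{g_j}(H_j)$, which is (a). On the other hand, $g_j$ is injective on $N'\otimes_BT_j$, so $\Tor^B_a(N',R_j)=0$ for $a\neq0$. By the snake lemma,
$$\Ker(g_j:H_j\to H_j)=\Tor_1^B(N,R_j),\qquad H_j/g_jH_j=N'\otimes_BR_j.$$
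Proposition \ref{Finite} applies to both of these $R_j$-modules, with a constant independent of $j$.

We have shown this for every $i$. Consider the exact sequence
$$0\to H^i_{J_j}(T_j)/g_jH^i_{J_j}(T_j)\to H^i_{J_j}(R_j)\to\Ker\big(g_j:H^{i+1}_{J_j}(T_j)\to H^{i+1}_{J_j}(T_j)\big)\to0.$$
Every associated prime of the middle term is associated to one of the outer terms. Its Bass numbers are at most the sums of theirs, and its support contains their supports. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainOne}]
Extend $x_1,\ldots,x_n$ to a regular system of parameters $x_1,\ldots,x_m$ of $\widehat R$. The map $T=V[[x_1,\ldots,x_m]]\to\widehat R$ is a surjection of regular local rings whose dimensions differ by one. So its kernel is generated by an element $g\in\fm_T\setminus\fm_T^2$. Put $H=H^i_I(R)$. By Theorem \ref{Hyper}, the module $\widehat H=H\otimes_R\widehat R=H^i_{I}(\widehat R)$ satisfies (1), (2) and (3).

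By faithful flatness, every associated prime of $H$ is the contraction of an associated prime of $\widehat H$. Given a prime $P\subset R$, let $\widehat P$ be a minimal prime of $P\widehat R$. It lies over $P$ and has the same height. By the first formula in (\ref{Koszul}), the Bass numbers of $H$ at $P$ equal those of $\widehat H$ at $\widehat P$. Finally, $\dim\Supp H=\dim\Supp\widehat H$, since $H$ is the union of its finitely generated submodules. Hence (1), (2) and (3) hold for $H$.
\end{proof}

N\'u\~nez-Betancourt and Witt \cite{NW} defined Lyubeznik numbers $\widetilde\lambda_{a,i}$ in mixed characteristic, and showed that they can differ from the usual numbers $\lambda_{a,i}$. The two agree for almost all reductions of a fixed finitely generated $\ZZ$-algebra \cite{HNPW}. Theorem \ref{Hyper} gives a uniform version.

\begin{Cor}
Let $k$ be a field of characteristic $p>0$, and let $Q$ be the quotient of $k[[x_1,\ldots,x_n]]$ by polynomials of degree at most $d$. If $p$ is large in terms of $n$ and $d$, then $\widetilde\lambda_{a,i}(Q)=\lambda_{a,i}(Q)$ for all $a$ and $i$.
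\end{Cor}
\begin{proof}
Let $V$ be a Cohen ring of $k$, let $T=V[[x_1,\ldots,x_n]]$, and let $J$ be generated by $p$ and by lifts of the given polynomials of the same degrees. By Theorem \ref{Hyper}(a) with $g=p$, multiplication by $p$ is surjective on every $H^l_J(T)$. Its kernel on $H^{n+1-i}_J(T)$ is therefore $H^{n-i}_J(T/pT)$, and
$$\Ext^a_T(k,H^{n+1-i}_J(T))\cong\Ext^a_{T/pT}(k,H^{n-i}_J(T/pT)).$$
The dimensions of the two sides are $\widetilde\lambda_{a,i}(Q)$ and $\lambda_{a,i}(Q)$.
\end{proof}

\begin{Rem}
The lower bound on $p$ in Theorems \ref{MainOne} and \ref{MainTwo} cannot be removed. The examples in \cite{Ma} satisfy all the other hypotheses, with $p=2$. As indicated there, the construction works for every prime, so no lower bound on $p$ independent of $n$ and $d$ suffices. Our proof uses an ultrafilter and does not give an explicit value for $C(n,d)$.
\end{Rem}

\begin{thebibliography}{BBLSZ}

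\bibitem[ABL]{ABL}
J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik, Generators of $D$-modules in positive characteristic, Math. Res. Lett. 12 (2005), 459--473.

\bibitem[AK]{AK}
J. Ax and S. Kochen, Diophantine problems over local fields I, Amer. J. Math. 87 (1965), 605--630.

\bibitem[BO]{BO}
P. Berthelot and A. Ogus, Notes on crystalline cohomology, Princeton University Press, 1978.

\bibitem[BBLSZ]{BBLSZ}
B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh and W. Zhang, Local cohomology modules of a smooth $\ZZ$-algebra have finitely many associated primes, Invent. Math. 197 (2014), 509--519.

\bibitem[Bo]{Bo}
A. Borel et al., Algebraic $D$-modules, Academic Press, 1987.

\bibitem[BLR]{BLR}
S. Bosch, W. L\"utkebohmert and M. Raynaud, Formal and rigid geometry IV. The reduced fibre theorem, Invent. Math. 119 (1995), 361--398.

\bibitem[CS]{CS}
Y. Cid-Ruiz and I. Smirnov, Effective generic freeness and applications to local cohomology, J. Lond. Math. Soc. (2) 110 (2024), e12995.

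\bibitem[DSZ]{DSZ}
R. Datta, N. Switala and W. Zhang, Annihilators of $D$-modules in mixed characteristic, Math. Res. Lett. 30 (2023), 721--732.

\bibitem[EGA]{EGA}
A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, Publ. Math. IH\'ES 28 (1966).

\bibitem[HNPW]{HNPW}
D. J. Hern\'andez, L. N\'u\~nez-Betancourt, F. P\'erez and E. E. Witt, Lyubeznik numbers and injective dimension in mixed characteristic, Trans. Amer. Math. Soc. 371 (2019), 7533--7557.

\bibitem[Hi]{Hi}
H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, Ann. of Math. 79 (1964), 109--326.

\bibitem[Hu]{Hu}
C. Huneke, Problems on local cohomology, in Free resolutions in commutative algebra and algebraic geometry (Sundance, 1990), Jones and Bartlett, 1992, 93--108.

\bibitem[HS]{HS}
C. Huneke and R. Y. Sharp, Bass numbers of local cohomology modules, Trans. Amer. Math. Soc. 339 (1993), 765--779.

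\bibitem[Ly1]{Ly1}
G. Lyubeznik, Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra), Invent. Math. 113 (1993), 41--55.

\bibitem[Ly2]{Ly2}
G. Lyubeznik, $F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$, J. Reine Angew. Math. 491 (1997), 65--130.

\bibitem[Ly3]{Ly3}
G. Lyubeznik, Finiteness properties of local cohomology modules for regular local rings of mixed characteristic: the unramified case, Comm. Algebra 28 (2000), 5867--5882.

\bibitem[Ma]{Ma}
L. Ma, Infinitely many associated primes of local cohomology modules of ramified regular local rings, arXiv:2604.10964.

\bibitem[Mu]{Mu}
T. Murayama, Finiteness of associated primes for local cohomology modules of excellent locally unramified regular rings of finite Krull dimension, arXiv:2506.17875.

\bibitem[Nu]{Nu}
L. N\'u\~nez-Betancourt, On certain rings of differentiable type and finiteness properties of local cohomology, J. Algebra 379 (2013), 1--10.

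\bibitem[NW]{NW}
L. N\'u\~nez-Betancourt and E. E. Witt, Lyubeznik numbers in mixed characteristic, Math. Res. Lett. 20 (2013), 1125--1143.

\bibitem[RG]{RG}
M. Raynaud and L. Gruson, Crit\`eres de platitude et de projectivit\'e, Invent. Math. 13 (1971), 1--89.

\bibitem[Sc]{Sc}
H. Schoutens, Asymptotic homological conjectures in mixed characteristic, Pacific J. Math. 230 (2007), 427--467.

\bibitem[St]{St}
The Stacks Project Authors, The Stacks Project, \texttt{stacks.math.columbia.edu}.

\bibitem[Te]{Te}
M. Temkin, Stable modification of relative curves, J. Algebraic Geom. 19 (2010), 603--677.

\end{thebibliography}
\end{document}
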